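\documentclass[11pt,reqno]{amsart}

\usepackage[text={160mm,240mm},centering]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathbb{N}}

\begin{document}

\title{A Short Proof of the Quadratic Growth of $h$-Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma and Zuo recently bounded from below the increments of the $h$-function $h_s(I,J)$ of two $\mathfrak m$-primary ideals in a Noetherian local ring of positive characteristic, and deduced that it grows at least quadratically on an explicit interval. We give a short proof of their theorem in full generality. We write colengths as sums of weights over the lattice points of a cube, and compare two colon ideals by an explicit injection of lattice points. The argument uses no completion, Noether normalization or matching theorem. The lower bounds for $F$-thresholds follow.

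\par\smallskip
\noindent\textsc{Keywords.} $h$-function, Hilbert--Kunz multiplicity, $F$-threshold, colon ideal.

\noindent\textsc{MSC 2020.} 13A35, 13D40, 13H15.
\end{abstract}

\maketitle

\section{Introduction}

An ideal of finite colength in a local ring of positive characteristic has two classical multiplicities. The Hilbert--Samuel multiplicity comes from its ordinary powers, and the Hilbert--Kunz multiplicity comes from its Frobenius powers.

To fix notation, let $(R,\m)$ be a commutative Noetherian local ring of dimension $n$ and characteristic $p>0$. We write $\lambda$ for length and $\mu$ for the minimal number of generators. For an $\m$-primary ideal $I$, the two multiplicities are
$$e(I)=\lim_{t\to\infty}\frac{n!\,\lambda(R/I^t)}{t^n},\qquad e_{HK}(I)=\lim_{q\to\infty}\frac{\lambda(R/I^{[q]})}{q^n},$$
where $q$ runs over the powers of $p$ and $I^{[q]}$ is generated by the $q$-th powers of the elements of $I$. Taylor \cite{Tay} interpolated between them by using both kinds of powers at once. The resulting function was studied further by Meng and Mukhopadhyay \cite{MM}.

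\begin{definition}\textup{(\cite{Tay})}
The $h$-function of two $\m$-primary ideals $I,J$ is
$$h_s(I,J)=\lim_{q\to\infty}\frac{1}{q^n}\,\lambda\bigl(R/(I^{\lceil sq\rceil}+J^{[q]})\bigr),\qquad s>0.$$
\end{definition}

Taylor showed that the limit exists and is a Lipschitz function of $s$. Estimates from below are expressed through the volumes
\begin{equation}\label{eq-H}
\HH_s(n)=\operatorname{vol}\{\xi\in[0,1]^n:\xi_1+\dots+\xi_n\le s\}=\frac1{n!}\sum_{0\le i\le s}(-1)^i\binom ni(s-i)^n,\qquad s\in\mathbb R,
\end{equation}
and the functions
$$\Phi_{s,v,r}(n)=\HH_s(n)-r\HH_{s-v}(n).$$
Primes will denote derivatives in $s$. Watanabe and Yoshida \cite[Theorem 2.2]{WY} and Aberbach and Enescu \cite[Section 3]{AE} bounded Hilbert--Kunz multiplicities by such volumes, and Miller and Taylor \cite{MT} did the same for the values of the $h$-function. Ma and Zuo \cite[Theorem 1.2]{MZ} obtained the corresponding bound for its \emph{increments}. The purpose of this paper is to give a simpler proof of their theorem, which reads as follows.

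\begin{theorem}\label{intro-main}\textup{(Theorem \ref{thm-increment}, Corollary \ref{cor-quadratic})}
Let $n\ge1$. Let $I,J$ be $\m$-primary ideals with $J^M\subseteq I$ for a positive integer $M$, and put $v=1/M$. Let $r$ be an integer satisfying one of the following conditions:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{cond-a} $r\ge\mu(I)+\mu((I+J)/I)-n$;
\item\label{cond-b} $r\ge\mu((J+Q)/Q)$ for some parameter ideal $Q$ that is a reduction of $I$.
\end{enumerate}
Then, whenever $0<a<b\le v+\frac n2$,
\begin{equation}\label{eq-main}
h_b(I,J)-h_a(I,J)\ge e(I)\bigl(\Phi_{b,v,r}(n)-\Phi_{a,v,r}(n)\bigr).
\end{equation}
If $n\ge2$ and $r\ge1$, then $\Phi'_{s,v,r}(n)$ has exactly one zero $\tau$ in $(v,n)$, and $\tau\le\frac{n+v}2$. Moreover, for each $\delta\in(0,\tau)$ there is $C>0$ such that
$$h_b(I,J)-h_a(I,J)\ge C(b-a)^2\qquad\text{for all }\delta\le a\le b\le\tau.$$
\end{theorem}

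The proof in \cite{MZ} completes $R$, chooses a Noether normalization $A\subseteq R$, and replaces $R$ by a free $A$-submodule. The Frobenius powers of the generators of $J$ then give a matrix over $A$, and the kernels and cokernels of the comparison maps have to be estimated. The decisive step is that the kernels of the truncations of this matrix grow with the degree. This is deduced from the matching property of monomial complete intersections, due to Harima, Wachi and Watanabe \cite[Section 3]{HWW}, which is proved with initial ideals and the symmetric chains of de Bruijn, Tengbergen and Kruyswijk \cite{BTK}.

We keep the insight of Ma and Zuo that a matching in the cube lies behind \eqref{eq-main}, but we apply it directly to ideals of $R$. As in \cite{AE}, we adjoin the generators of $J^{[q]}$ one at a time. Each of them lowers the increment by the difference of the colengths of two colon ideals. We write these colengths as sums of weights over lattice points (Lemma \ref{lemma-weight}), and an explicit injection (Lemma \ref{lemma-shift}) cancels all the terms of one sum against terms of the other. Counting the remaining points gives \eqref{eq-main}. The assertions about $\tau$, which \cite{MZ} proves by an induction on sign changes, are read off from log-concavity.

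The two tools have classical origins. The injection is a closed form of the bracketing rule of Greene and Kleitman \cite{GK} for the chains of \cite{BTK}, also known as the tensor product rule for $\mathfrak{sl}_2$-crystals \cite{Kas}. The weights are colengths of ideals of leading coefficients, as in Gr\"obner theory, and filtering by monomials in parameters is familiar from Lech's work \cite{Lech}. We prove everything we need about both. Apart from the existence of $h_s$, the proof of Theorem \ref{intro-main} quotes only textbook facts on reductions and multiplicities, and the fact that convolution preserves log-concavity.

For completeness, we also recover the main application in \cite{MZ}. It concerns the $F$-threshold
$$c^J(I)=\lim_{q\to\infty}\frac1q\max\{t:I^t\nsubseteq J^{[q]}\},$$
which exists by \cite{DNP}.

\begin{theorem}\label{intro-threshold}\textup{(Theorem \ref{thm-threshold})}
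In Theorem \ref{intro-main}, let $n\ge3$ and $r\ge1$. Then $c^J(I)\ge\tau$. The inequality is strict if $R$ is regular, or if $R$ is Cohen--Macaulay and $J$ is a parameter ideal.
\end{theorem}

\section{Monomials, colon ideals and length}\label{section-length}

In this section $(R,\m)$ is a Noetherian local ring of dimension $n\ge1$ and of any characteristic, $Q=(x_1,\dots,x_n)$ is a parameter ideal, and $q$ is any positive integer. We put $Q^{[q]}=(x_1^q,\dots,x_n^q)$, and $Q^t=R$ for $t\le0$. For $\alpha\in\NN^n$ we write $x^\alpha=x_1^{\alpha_1}\cdots x_n^{\alpha_n}$ and call $|\alpha|=\alpha_1+\dots+\alpha_n$ the degree of $\alpha$. For $t\in\mathbb Z$, let
$$B=\{0,\dots,q-1\}^n,\qquad B_t=\{\alpha\in B:|\alpha|<t\},\qquad N_t=\#B_t.$$

The first lemma moves the lower half of the cube up by one step.

\begin{lemma}\label{lemma-shift}
There is an injection $\sigma\colon\{\alpha\in B:|\alpha|<n(q-1)/2\}\to B$ such that each $\sigma(\alpha)$ is obtained from $\alpha$ by adding $1$ to one coordinate.
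\end{lemma}

\begin{proof}
Put $d=q-1$ and
$$P_j(\alpha)=\alpha_j+\sum_{l<j}(2\alpha_l-d),\qquad 1\le j\le n.$$
Let $i$ be the \emph{last} index at which $P_j(\alpha)$ is maximal, and define $\sigma(\alpha)$ by adding $1$ to $\alpha_i$.

If $i<n$, then $0>P_{i+1}(\alpha)-P_i(\alpha)=\alpha_i+\alpha_{i+1}-d$. If $i=n$, then
$$0\le P_1(\alpha)\le P_n(\alpha)=2|\alpha|-(n-1)d-\alpha_n<d-\alpha_n.$$
In both cases $\alpha_i<d$, so $\sigma(\alpha)\in B$.

Passing from $\alpha$ to $\sigma(\alpha)$ raises the integer $P_j$ by $0$, $1$ or $2$ according as $j<i$, $j=i$ or $j>i$. Hence $i$ is the \emph{first} index at which $P_j(\sigma(\alpha))$ is maximal. So $\sigma(\alpha)$ determines $i$, and therefore $\alpha$.
\end{proof}

Next we distribute colengths over lattice points. Order $\NN^n$ by degree, breaking ties lexicographically. This total order $\prec$ is preserved by translation. Let $F_\alpha$ be the ideal generated by all $x^\beta$ with $\beta\succ\alpha$. For an ideal $L\subseteq R$, define the weight
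$$w_L(\alpha)=\lambda\bigl(R/((L+F_\alpha):x^\alpha)\bigr).$$
It is at most $\lambda(R/Q)$, because $Qx^\alpha\subseteq F_\alpha$. For a finite set $S\subseteq\NN^n$, put $w_L(S)=\sum_{\alpha\in S}w_L(\alpha)$.

\begin{lemma}\label{lemma-weight}
Let $L,L'$ be ideals of $R$.
\begin{enumerate}
\item\label{item-sum} For every integer $t$ we have $\lambda(R/(L+Q^t))=\sum_{|\alpha|<t}w_L(\alpha)$. If $L\supseteq Q^{[q]}$, this sum equals $w_L(B_t)$.
\item\label{item-monotone} If $x^\gamma L\subseteq L'$, then $w_{L'}(\alpha+\gamma)\le w_L(\alpha)$ for all $\alpha$.
\item\label{item-bound} There is a constant $C_Q$, independent of $L$ and $q$, such that for every $S\subseteq B$,
$$w_L(S)\le e(Q)\,\#S+C_Qq^{n-1}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume $t\ge1$. The ideals $L+F_\alpha$ with $|\alpha|<t$, preceded by $R$, form a descending chain that ends at $L+Q^t$. Its successive quotients are the cyclic modules $(L+F_\alpha+(x^\alpha))/(L+F_\alpha)$, of length $w_L(\alpha)$. If $L\supseteq Q^{[q]}$ and $\alpha\notin B$, then $x^\alpha\in L$ and $w_L(\alpha)=0$.

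(ii) Since $x^\gamma F_\alpha\subseteq F_{\alpha+\gamma}$, we have $(L+F_\alpha):x^\alpha\subseteq(L'+F_{\alpha+\gamma}):x^{\alpha+\gamma}$.

(iii) Let $w$ be the weight of the zero ideal, and let $\rho=w(\gamma)$ be its least value. By (ii), $w_L\le w$ everywhere, and $w=\rho$ on $\gamma+\NN^n$. At most $|\gamma|q^{n-1}$ points of $B$ lie outside $\gamma+\NN^n$. With $C_Q=|\gamma|\,\lambda(R/Q)$, it follows that
$$\rho\,\#S\le w(S)\le\rho\,\#S+C_Qq^{n-1}.$$
Taking $S=B_q$ and using (i) gives $\lambda(R/Q^q)=\rho\binom{q+n-1}{n}+O(q^{n-1})$. Hence $\rho=e(Q)$.
\end{proof}

Together, the two lemmas give a version of \eqref{eq-main} for a fixed $q$.

\begin{proposition}\label{prop-finite}
Let $k\ge0$ and $0\le u\le u'$ be integers with $u'-k\le\frac{n(q-1)}2+1$. For an ideal $K$, put
$$D(K)=\lambda\bigl((Q^u+K)/(Q^{u'}+K)\bigr).$$
Then for any $z_1,\dots,z_r\in Q^k$,
$$D\bigl(Q^{[q]}+(z_1,\dots,z_r)\bigr)\ge e(Q)\bigl(N_{u'}-N_u-r(N_{u'-k}-N_{u-k})\bigr)-(r+1)C_Qq^{n-1}.$$
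\end{proposition}

\begin{proof}
First let $r=0$ and $K=Q^{[q]}$. By Lemma \ref{lemma-weight}\ref{item-sum}, $D(K)=w_K(B_{u'}\setminus B_u)$ and $w_K(B)=\lambda(R/K)$. The colength of a parameter ideal is at least its multiplicity, and $e(Q^{[q]})=q^ne(Q)$ \cite[Chapter 11]{HS}. Thus $w_K(B)\ge e(Q)\,\#B$. Subtracting the bound of Lemma \ref{lemma-weight}\ref{item-bound} for the complement of $B_{u'}\setminus B_u$ in $B$ gives the case $r=0$.

It remains to show that, for every ideal $K\supseteq Q^{[q]}$ and every $z\in Q^k$,
\begin{equation}\label{eq-one-step}
D(K)-D(K+(z))\le e(Q)(N_{u'-k}-N_{u-k})+C_Qq^{n-1}.
\end{equation}
Put $L=(Q^u+K):z$ and $L'=(Q^{u'}+K):z$. Adjoining $z$ lowers the colength of $Q^u+K$ by $\lambda(R/L)$, and that of $Q^{u'}+K$ by $\lambda(R/L')$. Since $L\supseteq Q^{[q]}+Q^{u-k}$ and $L'\supseteq Q^{[q]}+Q^{u'-k}$, Lemma \ref{lemma-weight}\ref{item-sum} gives
$$D(K)-D(K+(z))=\lambda(R/L')-\lambda(R/L)=w_{L'}(B_{u'-k})-w_L(B_{u-k}).$$

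Let $m=u'-u$. The iterate $\sigma^m$ is a well-defined injection $B_{u-k}\to B_{u'-k}$, because $\sigma$ is only applied in degrees at most $u'-k-2<n(q-1)/2$. As $Q^mL\subseteq L'$, Lemma \ref{lemma-weight}\ref{item-monotone} gives $w_{L'}(\sigma^m(\alpha))\le w_L(\alpha)$ for $\alpha\in B_{u-k}$. Therefore
$$w_{L'}(B_{u'-k})-w_L(B_{u-k})\le w_{L'}(S),\qquad S=B_{u'-k}\setminus\sigma^m(B_{u-k}).$$
The set $S$ has $N_{u'-k}-N_{u-k}$ elements, so \eqref{eq-one-step} follows from Lemma \ref{lemma-weight}\ref{item-bound}.
\end{proof}

\section{Increments of $h$-functions and their quadratic growth}\label{section-increment}

From now on $R$ has characteristic $p>0$ and $q$ is a power of $p$.

\begin{theorem}\label{thm-increment}
Let $(R,\m)$ have dimension $n\ge1$, let $I,J$ be $\m$-primary ideals with $J^M\subseteq I$, and put $v=1/M$. If $r$ satisfies condition \ref{cond-a} or \ref{cond-b} of Theorem \ref{intro-main}, then
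$$h_b(I,J)-h_a(I,J)\ge e(I)\bigl(\Phi_{b,v,r}(n)-\Phi_{a,v,r}(n)\bigr)\qquad\text{for }0<a<b\le v+\tfrac n2.$$
\end{theorem}

\begin{proof}
We first choose a parameter ideal $Q$ that is a reduction of $I$, and elements $y_1,\dots,y_r$ of $I\cup J$, possibly zero, such that
$$J\subseteq Q+(y_1,\dots,y_r).$$
Under \ref{cond-b} this is immediate. Under \ref{cond-a}, we may pass to $R[T]_{\m R[T]}$, which changes neither the dimension nor any length or number of generators. The residue field is then infinite, so $I$ has a reduction $Q$ generated by $n$ members of a minimal generating set of $I$ \cite[Sections 8.3 and 8.4]{HS}. We take the other $\mu(I)-n$ generators of $I$, together with $\mu((I+J)/I)$ elements of $J$ that generate $(I+J)/I$. In both cases $y_i^M\in I$ and $e(Q)=e(I)$.

Fix $c\ge0$ with $I^{c+1}=QI^c$, so that $I^j\subseteq Q^{j-c}$ for all $j\ge0$. For large $q$, put
$$u=\lceil aq\rceil,\qquad u'=\lfloor bq\rfloor-c-n,\qquad k=\lfloor vq\rfloor-c,\qquad K=Q^{[q]}+(y_1^q,\dots,y_r^q).$$
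Then $k\ge0$, $u\le u'$, and
$$y_i^q\in I^{\lfloor vq\rfloor}\subseteq Q^k,\qquad u'-k<(b-v)q+1-n\le\tfrac{n(q-1)}2+1.$$
So Proposition \ref{prop-finite} applies with $z_i=y_i^q$. Since $J^{[q]}\subseteq K$ and $I^{\lceil bq\rceil}\subseteq Q^{u'}\subseteq Q^u\subseteq I^{\lceil aq\rceil}$, we obtain
\begin{align*}
\lambda\left(\frac{I^{\lceil aq\rceil}+J^{[q]}}{I^{\lceil bq\rceil}+J^{[q]}}\right)
&\ge\lambda\left(\frac{I^{\lceil aq\rceil}+K}{I^{\lceil bq\rceil}+K}\right)\ge D(K)\\
&\ge e(I)\bigl(N_{u'}-N_u-r(N_{u'-k}-N_{u-k})\bigr)-(r+1)C_Qq^{n-1}.
\end{align*}
If $t/q\to s$, then $N_t/q^n$ tends to the volume $\HH_s(n)$. Divide by $q^n$ and let $q\to\infty$.
\end{proof}

The passage to a quadratic bound only involves the function $\Phi$.

\begin{lemma}\label{lemma-tau}
Let $n\ge2$, $r\ge1$ and $0<v\le1$, and write $\Phi(s)=\Phi_{s,v,r}(n)$. Then $\Phi'$ has exactly one zero $\tau$ in $(v,n)$. We have $\tau\le\frac{n+v}2$, with equality if $r=1$. For each $\delta\in(0,\tau)$ there is $\kappa>0$ such that $\Phi'(s)\ge\kappa(\tau-s)$ on $[\delta,\tau]$.
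\end{lemma}

\begin{proof}
The function $\phi(s)=\HH_s'(n)$ is the $n$-fold convolution of the indicator function of $[0,1]$. It is continuous, positive exactly on $(0,n)$, and symmetric about $n/2$. It is log-concave, since a convolution of log-concave densities is log-concave \cite{Pre}. By \eqref{eq-H}, its restriction to $(i,i+1)$, for $0\le i<n$, is a polynomial in which $s^{n-1}$ has the nonzero coefficient $(-1)^i\binom{n-1}{i}/(n-1)!$. A nonconstant polynomial does not agree with an exponential function on any interval. So $\log\phi$ is affine on no interval, and is therefore strictly concave on $(0,n)$.

It follows that the continuous function
$$\Delta(s)=\log\phi(s)-\log\phi(s-v),\qquad v<s<n,$$
has a negative left derivative $\Delta'_-(s)$ at every point. It decreases strictly from $+\infty$ to $-\infty$, and it vanishes at $\frac{n+v}2$ by symmetry. On $(v,n)$ we have
$$\Phi'(s)=\phi(s-v)\bigl(\exp\Delta(s)-r\bigr).$$
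Thus the only zero of $\Phi'$ in $(v,n)$ is the point $\tau$ with $\Delta(\tau)=\log r$. As $\log r\ge0$, we get $\tau\le\frac{n+v}2$, with equality if $r=1$.

Finally, $\Phi'=\phi>0$ on $(0,v]$, so $\Phi'(s)/(\tau-s)$ is positive and continuous on $(0,\tau)$. As $s\to\tau^-$, it tends to $-r\phi(\tau-v)\Delta'_-(\tau)>0$. Hence it has a positive lower bound $\kappa$ on $[\delta,\tau)$.
\end{proof}

\begin{corollary}\label{cor-quadratic}
In Theorem \ref{thm-increment}, let $n\ge2$ and $r\ge1$, and let $\tau$ be as in Lemma \ref{lemma-tau}. For each $\delta\in(0,\tau)$ there is $C>0$ such that
$$h_b(I,J)-h_a(I,J)\ge C(b-a)^2\qquad\text{for all }\delta\le a\le b\le\tau.$$
\end{corollary}

\begin{proof}
Since $\tau\le\frac{n+v}2<v+\frac n2$, Theorem \ref{thm-increment} and Lemma \ref{lemma-tau} give
\[
h_b(I,J)-h_a(I,J)\ge e(I)\,\kappa\int_a^b(\tau-s)\,ds\ge\frac{e(I)\,\kappa}{2}(b-a)^2.\qedhere
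\]
\end{proof}

This completes the proof of Theorem \ref{intro-main}.

\begin{remark}
For $n\ge2$ and $r\ge1$, the proof of Lemma \ref{lemma-tau} shows that $\Phi$ is nonincreasing on $[\tau,\infty)$, whereas $h_s(I,J)$ is nondecreasing. So in this case \eqref{eq-main} holds for all $0<a<b$. For $n=0$, the right side of \eqref{eq-main} is at most $0$, and there is nothing to prove.
\end{remark}

\section{Application to $F$-thresholds}

The deduction in this section is essentially that of Ma and Zuo \cite[Theorem 4.1, Proposition 4.3]{MZ}.

\begin{theorem}\label{thm-threshold}
In Theorem \ref{thm-increment}, let $n\ge3$. If $r\ge1$, then $c^J(I)\ge\tau$. For any $r$, writing $\theta=\mu(J)^{1/(n-1)}$, we have
$$c^J(I)\ge\begin{cases}\dfrac{n+1}{2M}&\text{if }\mu(J)\le n+1,\\[3mm]\dfrac{\theta}{M(\theta-1)}&\text{if }\mu(J)\ge n+2.\end{cases}$$
All these inequalities are strict if the socle dimension of $R/J^{[q]}$ is bounded independently of $q$. This is the case if $R$ is regular, or if $R$ is Cohen--Macaulay and $J$ is a parameter ideal.
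\end{theorem}

\begin{proof}
Let $r\ge1$. For $s>c^J(I)$ we have $h_s(I,J)=e_{HK}(J)$, so Corollary \ref{cor-quadratic} forces $c^J(I)\ge\tau$.

Suppose that $c^J(I)=\tau$ and that the socle dimensions are at most $\beta$. Let $0<\epsilon<\tau/2$ and $m=\lceil2\epsilon q\rceil$. For large $q$, the submodule $(I^{\lceil(\tau-\epsilon)q\rceil}+J^{[q]})/J^{[q]}$ of $R/J^{[q]}$ is killed by $I^m$. It therefore embeds in a sum of $\beta$ copies of the injective hull of the residue field over $R/I^m$, and its length is at most $\beta\lambda(R/I^m)$. Together with Corollary \ref{cor-quadratic} for $\delta=\tau/2$, this gives
$$C\epsilon^2\le h_\tau(I,J)-h_{\tau-\epsilon}(I,J)\le\beta\,e(I)\frac{(2\epsilon)^n}{n!}.$$
Since $n\ge3$, this fails for small $\epsilon$. Hence $c^J(I)>\tau$.

For the explicit bounds, note that $c^J(I)\ge c^J(J^M)=c^J(J)/M$. Apply what we have proved to the pair $(J,J)$, with $v=1$ and $r=\max\{1,\mu(J)-n\}$. If $\mu(J)\le n+1$, then $\tau=\frac{n+1}2$. Otherwise $r=\mu(J)-n$. For $s\ge1$, the slice of $[0,1]^n$ at level $s$ is the simplex $\{\xi\in\mathbb R_{\ge0}^n:\sum\xi_i=s\}$ with the $n$ corners $\xi_i>1$ removed. Hence
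$$(n-1)!\,\HH'_s(n)\ge s^{n-1}-n(s-1)^{n-1},\qquad (n-1)!\,\HH'_{s-1}(n)\le(s-1)^{n-1}.$$
At $s=\tau$ these give $0\ge\tau^{n-1}-\mu(J)(\tau-1)^{n-1}$, that is, $\tau\ge\theta/(\theta-1)$.

It remains to bound the socles. If $R$ is Cohen--Macaulay and $J$ is a parameter ideal, the socle dimension of $R/J^{[q]}$ is the type of $R$. If $R$ is regular, it is the $n$-th Betti number of $R/J^{[q]}$. This does not depend on $q$, because the Frobenius map is flat and local, and so preserves minimal free resolutions.
\end{proof}

\end{document}
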